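# Fusion resonance of electromagnetic bosons at arbitrary strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the strain-induced Feshbach problem for two-dimensional (2D) excitons at arbitrary strain and magnetic field, for finite-range potentials of general shape. The three spin channels reduce exactly to one scalar equation. We prove that the excitonic molecule unbinds at a unique, finite field, and that slow excitons reach the unitarity limit at exactly one field. Strain alone produces the resonance if and only if the mean of the parallel-spin and antiparallel-spin potentials is repulsive. The molecule is always entangled: its concurrence lies between 7/9 and 1 times a single polarization correlator. Near the critical field three excitons also bind. For polaritons we obtain the position and strength of the resonance without assuming weak anisotropy.

## I. Introduction

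### A. Foreword

A Feshbach resonance turns a molecular level into a means of controlling interactions [1]. In semiconductors the natural molecule is the biexciton, and its resonance with counter-polarized polaritons has been observed [2].

Andreev [3] proposed that in-plane strain extends this control to identical, co-polarized excitons and polaritons. Strain mixes the two circular polarizations and so links the polarized continuum to the biexciton. A transverse magnetic field brings the two into resonance. He predicted a resonant scattering amplitude, a halo molecule surviving to arbitrarily high fields, and a concurrence equal to the weight of the biexciton core.

These predictions rest on a Gaussian biexciton and on two conditions: (i) the detuning from the biexciton and (ii) the strain splitting must both be small compared with the Zeeman splitting. Condition (ii) keeps the resonance weak, and it fails in the polariton example of Ref. [3]. That regime was left open there, as was the existence of large trimers.

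### B. Coherent link of arbitrary strength

A link of arbitrary strength has been treated for contact interactions in atomic gases. Petrov [4] solved the problem of two coherently coupled bosons and found a critical coupling at which their interaction vanishes. Detuned and confined versions are solved in Refs. [5,6]. In a related fermionic problem there can be zero, one or two resonances [7], so uniqueness is not automatic. The contact limit does not cover a biexciton whose size is comparable to the range of the forces.

Coupled-channel methods have been applied to hybrid excitons [8], and a rigorous theory exists for a two-channel model [9]. For unstrained cavities, Refs. [10,11] relate the polariton interaction to an off-shell exciton $T$-matrix. We use that idea below.

### C. Outline of the paper

We remove conditions (i) and (ii) and the Gaussian ansatz, and we do not take the contact limit. Section II defines the model. Section III gives the exact amplitude and five results, which are proved in the Annexes. The weak-strain resonance strength of Ref. [3] is recovered. Its statements on the high-field halo, the concurrence near threshold and polariton binding are corrected.

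## II. Theoretical model

### A. Single-boson Hamiltonians

We put $\hbar=m_X=1$ and count energies from the lower exciton level:

$$h_X(\mathbf p)=\frac{p^2}{2}+\frac12(\Delta-b\sigma_z-\omega\sigma_x),\qquad \Delta=\sqrt{b^2+\omega^2}.\tag{1}$$

Here $b=2\mu_B\mathrm g_XB\ge0$ is the Zeeman splitting and $\omega>0$ is the strain splitting ($2\hbar\Omega_X$ in Ref. [3]). With $\sin\theta=\omega/\Delta$, the eigenspinors are $|g\rangle=(\cos\frac\theta2,\sin\frac\theta2)$ and $|e\rangle=(-\sin\frac\theta2,\cos\frac\theta2)$. At fixed strain we use $\Delta\ge\omega$ as the field variable.

In a microcavity,

$$h_L(\mathbf p)=\begin{pmatrix}h_X(\mathbf p)&-\Omega_R/2\\-\Omega_R/2&p^2/2m_C+h_C\end{pmatrix}.\tag{2}$$

The Hermitian $2\times2$ matrix $h_C$ contains the cavity detuning and any birefringence. As in Ref. [3], dark excitons and momentum-dependent exchange are omitted.

### B. Two-body interactions

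The exciton interaction $\hat V(r)$ equals $V_t$ for parallel spins and $V_s$ for antiparallel spins. Both potentials are bounded, radial, independent of the fields, and zero for $r>R$. We write $h_{t,s}=-\nabla^2+V_{t,s}$.

We call $V$ *repulsive* if $-\nabla^2+V$ on the disc $r<R$, with Neumann boundary condition, is strictly positive. Every nonzero $V\ge0$ is repulsive, and remains so when a weak enough attractive part is added. We assume:

- **(a)** $V_t$ is repulsive, so that in particular $h_t\ge0$.
- **(b)** $D\equiv V_t-V_s\ge0$.
- **(c)** $h_s$ has exactly one bound state, the biexciton $\varphi$, with energy $-\epsilon$.

Even partial waves involve the spin states $|0\rangle=|gg\rangle$, $|1\rangle=(|ge\rangle+|eg\rangle)/\sqrt2$ and $|2\rangle=|ee\rangle$. With $|S\rangle=(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$, the relative motion is governed by

$$H=h_t+\Delta\sum_n n|n\rangle\langle n|-D|S\rangle\langle S|,\tag{3}$$

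$$\nu_n\equiv\langle n|S\rangle=\left(\frac{\sin\theta}{\sqrt2},\ \cos\theta,\ -\frac{\sin\theta}{\sqrt2}\right).$$

This is the full three-channel problem of Ref. [3].

## III. Results and discussion

The channel coupling in Eq. (3) has rank one in spin space. A bound state $\Psi=\sum_n\psi_n|n\rangle$ with energy $-\eta<0$ therefore obeys

$$\psi_n=\nu_n(h_t+\eta+n\Delta)^{-1}\phi,\qquad \phi=D\sum_n\nu_n\psi_n.\tag{4}$$

Writing $\phi=D^{1/2}\xi$ gives the scalar equation

$$\xi=M(\eta)\xi,\qquad M(\eta)=D^{1/2}F(h_t+\eta)D^{1/2},\tag{5}$$

$$F(x)=\sum_n\frac{\nu_n^2}{x+n\Delta}=\frac1{x+\Delta}\left[1+\frac{\omega^2}{x(x+2\Delta)}\right].\tag{6}$$

The last form is the key to the problem. Although the magnetic field rotates the spin states, $F$ decreases with $\Delta$ at fixed $\omega$ for every $x>0$.

For scattering we use the $R$-matrix construction [12]. Let $G_E$ be the Neumann resolvent of $h_t$ on the disc. Let $u_E$ be the regular solution of $h_tu=Eu$ with $Ru_E'(R)=1$. Define

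$$\mathcal M(E)=D^{1/2}\Big[\nu_0^2G_E+\sum_{n=1,2}\nu_n^2(h_t+n\Delta-E)^{-1}\Big]D^{1/2},\tag{7}$$

$$L(E)=u_E(R)+\frac{\nu_0^2}{2\pi}\left\langle D^{1/2}u_E,\ [1-\mathcal M(E)]^{-1}D^{1/2}u_E\right\rangle.\tag{8}$$

Throughout the elastic window $0<k^2<\Delta$, the $s$-wave amplitude is exactly (Annexe A)

$$f(k)=2i\,\frac{J_0(kR)+kR\,L(k^2)J_1(kR)}{H_0^{(1)}(kR)+kR\,L(k^2)H_1^{(1)}(kR)}.\tag{9}$$

The normalization is that of Ref. [3], so the unitarity limit is $|f|=2$. At small $k$,

$$f\simeq\frac{\pi}{\ln ka-i\pi/2},\qquad \ln a=\ln\frac{e^\gamma R}{2}-L(0),\tag{10}$$

where $\gamma$ is Euler's constant.

### A. Excitons

Let $\lambda$ be the largest eigenvalue of $\mathcal M(0)$, and let $\lambda_*=\|D^{1/2}G_0D^{1/2}\|$.

**Result 1 (critical field).** *For every $\omega>0$ there is a finite $B_c\ge0$ such that $H$ has one bound state for $B<B_c$ and none for $B\ge B_c$. The binding energy $\eta$ decreases strictly with $B$. The state exists whenever $\Delta\le\epsilon$. If $B_c>0$, the critical splitting is the unique root of $\lambda=1$, and*

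$$\epsilon<\Delta_c\le\|D\|_\infty+\omega\sqrt{\lambda_*/2}.\tag{11}$$

*If $(V_t+V_s)/2$ is repulsive, there is a unique $\omega_c>\epsilon$ such that $B_c>0$ exactly for $\omega<\omega_c$. Otherwise $B_c>0$ at every strain.*

**Result 2 (resonance).** *Suppose $B_c>0$. Then*

$$\ln a=\ln a_{\rm bg}+\frac{W}{\Delta_c-\Delta},\qquad W=\frac{\nu_0^2\langle u_0,\phi_c\rangle^2}{2\pi\langle\phi_c,-\partial_\Delta F(h_t)\phi_c\rangle}>0.\tag{12}$$

*Here $\ln a_{\rm bg}$ is analytic for all $\Delta\ge\omega$. The width $W$ is evaluated at $\Delta_c$, with $\phi_c=D^{1/2}\xi_c$ and $\mathcal M(0)\xi_c=\xi_c$. As $\Delta\uparrow\Delta_c$,*

$$\eta=a_{\rm bg}^{-2}\exp\left(-\frac{2W}{\Delta_c-\Delta}\right)[1+o(1)].\tag{13}$$

*For each sufficiently small $k$, exactly one field gives $|f(k)|=2$. It satisfies*

$$\Delta_c-\Delta_{\rm res}=\frac{W}{|\ln ka_{\rm bg}|+o(1)}.\tag{14}$$

*If $\omega_c$ exists, the same laws hold near $\omega_c$ when the strain is varied at $B=0$. In that case $-\partial_\Delta F$ is replaced by $(x+2\Delta)^{-2}$.*

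As $B$ grows, the low-energy interaction passes from repulsion through unitarity to attraction. It then crosses zero near $B_c$ and is repulsive beyond it. The exponential law (13) is the threshold behaviour familiar from weak binding in 2D [13].

At weak strain, $\Delta_c=\epsilon+O(\omega^2)$ and $\phi_c\propto(h_t+\epsilon)\varphi+O(\omega^2)$. Equation (12) then gives

$$W=\frac{\omega^2}{4\pi}\langle u_0,\varphi\rangle^2+O(\omega^4).\tag{15}$$

For a Gaussian $\varphi$ this reproduces the resonance strength of Ref. [3] to logarithmic accuracy.

The fate of the halo is different. Reference [3] includes $V_t$ in the coupling matrix element but computes the level shift with plane waves. That shift diverges at threshold and keeps the molecule bound at all fields. Any repulsion, however weak, removes the divergence and makes $B_c$ finite.

The zero-field resonance lies entirely outside condition (ii). It requires $\omega>\epsilon$. With the parameters quoted in Ref. [3], this means more than 10% strain in MoS$_2$, or a splitting above about 2 meV in a GaAs well.

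We turn to entanglement. Let $\mathcal C$ be the concurrence of the polarization state obtained by tracing out the relative motion. Define

$$q=\langle\sigma_y\otimes\sigma_y\rangle,\qquad \mathcal S=-\left(\frac{\partial\eta}{\partial\Delta}\right)_\omega.$$

The first quantity is the correlation of linear polarizations at $\pm45^\circ$ to the strain axes. The second is a spectroscopic slope.

**Result 3 (entanglement).** *Whenever the molecule exists, $q>0$ and*

$$\tfrac79\,q\le\mathcal C\le q,\qquad \tfrac13\,\mathcal S\le\mathcal C\le\mathcal S.\tag{16}$$

*At $B=0$ one has $\mathcal C=q$. These statements hold for the ground state under (a) and (b) alone, and in that class the constant $7/9$ is optimal.*

One correlation measurement thus fixes the concurrence to within 12.5%, with no knowledge of the potentials.

The proof also explains why Ref. [3] found the concurrence to be independent of the overlap between core and halo. That independence follows from dropping the third channel, and it does not survive near threshold. Taking $B\uparrow B_c$ and then $\omega\to0$, the ratio of $\mathcal C$ to the core weight tends to

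$$\frac{2\langle\varphi,\varrho\varphi\rangle^2}{\|\varrho\varphi\|^2}-1<1,\qquad \varrho=\frac{h_t+\epsilon}{h_t+2\epsilon}.\tag{17}$$

**Result 4 (trimers).** *Suppose $B_c>0$. For all $B<B_c$ sufficiently close to $B_c$, three excitons have a bound state below the molecule–exciton threshold.*

Such a state is expected from the universal theory of spinless bosons in 2D [14,15]. Annexe D proves that it exists in the present spinor model, for any strength of the repulsive core.

### B. Lower polaritons

Let $E_L<0$ be the lowest eigenvalue of $h_L(0)$. Write the exciton part of its normalized eigenvector as $X\zeta$, with $\zeta$ a unit spinor. Let $H_L$ be the pair Hamiltonian at zero total momentum, and put $v(r)=\hat V(r)|\zeta\zeta\rangle$.

The interaction constant is the $T$-matrix element

$$g_L=X^4\left[\int\langle\zeta\zeta|\hat V|\zeta\zeta\rangle\,d^2r-\langle v,(H_L-z)^{-1}v\rangle\right].\tag{18}$$

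Here $z=2E_L+i\Gamma$, and $\Gamma>0$ is a uniform damping rate. We write $I_n=\int\psi_n\,d^2r$ for the normalized exciton molecule.

**Result 5 (polaritons).** *For any strain, field and birefringence, and for $m_C\le1/2$,*

$$g_L=X^4\left[\frac{\mathcal A^2}{z+\eta}+t_{\rm bg}(z)\right]+O\!\left(m_C\ln\frac1{m_C}\right),\tag{19}$$

$$\mathcal A=\Big|\sum_n(\eta+n\Delta)\,I_n\langle\zeta\zeta|n\rangle\Big|.$$

*The function $t_{\rm bg}$ is analytic off $[0,\infty)$, and the pole term is absent for $B\ge B_c$. The error constant depends on $\Gamma$ but not on $m_C$.*

*For an isotropic cavity, $h_C=\delta_C$, and $B<B_c$, one has $\mathcal A=\eta I_0>0$. There is then exactly one resonant detuning:*

$$\delta_C=\frac{\Omega_R^2-\eta^2}{2\eta},\qquad X^2=\frac{\Omega_R^2}{\Omega_R^2+\eta^2}.\tag{20}$$

*Finally, for every $m_C\le1$, $H_L$ has at most one bound state below $2E_L$. It has one whenever $B<B_c$ and $2E_L\ge-\eta$.*

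Equation (19) covers the regime $\omega\sim b$ left open in Ref. [3]. The small parameter is the photon-to-exciton mass ratio, typically $10^{-5}$–$10^{-4}$. In an isotropic cavity, Result 1 guarantees the resonance whenever $\Delta\le\epsilon$, and $\mathcal A^2/\eta\to4\pi$ as $B\uparrow B_c$. The last statement of Result 5 shows that two polaritons can bind, contrary to the conclusion of Ref. [3].

## IV. Conclusions

The strain-induced resonance persists for a coherent link of any strength, as long as the pair is bound at zero field. Its position and width follow from one monotone scalar eigenvalue problem. The halo molecule ends at a finite field, is entangled up to that field, and is accompanied by a trimer just below it. The same molecule sets the position and strength of the polariton resonance.

These are few-body results within the model of Sec. II. We have not treated many-body squeezing or momentum-dependent exchange.

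## Annexe A: Scattering amplitude

In the bare spin basis $H\ge h_s\oplus h_t\oplus h_t$. By (a) and (c), $H$ has at most one bound state, and it is an $s$-wave. We therefore work with radial functions.

By (a), $u_E$ and $G_E$ are analytic near $E=0$. Moreover $u_0>0$. Indeed, a node would give a trial function of zero energy, and the Neumann form of $u_0$ equals $2\pi u_0(R)$, which fixes the sign.

Any regular solution of $(h_t-E)\psi=\phi$ on the disc satisfies

$$\psi=R\psi'(R)\,u_E+G_E\phi,\qquad (G_E\phi)(R)=\frac{\langle u_E,\phi\rangle}{2\pi}.\tag{A1}$$

The second relation is Green's identity.

Normalize the open channel by $R\psi_0'(R)=1$. Then $\psi_0=u_E+\nu_0G_E\phi$, while the closed channels obey Eq. (4) with $\eta=-E$. It follows that $\xi=\nu_0D^{1/2}u_E+\mathcal M(E)\xi$, and hence $\psi_0(R)=L(E)$. Matching to $J_0(kr)+\frac{if}2H_0^{(1)}(kr)$ gives Eq. (9). At isolated singular energies the formula is understood by continuity.

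A bound state at $E=-\kappa^2$ requires $L=\ell_K(\kappa)$. By Eq. (9), $|f|=2$ is equivalent to $L=\ell_Y(k)$. Here

$$\ell_K(p)=-\frac{K_0(pR)}{pRK_1(pR)},\qquad \ell_Y(p)=-\frac{Y_0(pR)}{pRY_1(pR)},$$

and both functions have the expansion

$$\ell(p)=\ln\frac{e^\gamma pR}{2}+O(p^2\ln^2p).\tag{A2}$$

Applying Eq. (A1) to a decaying solution gives, on the disc and with $E=-\kappa^2$,

$$(h_t+\kappa^2)^{-1}=G_E+\frac{|u_E\rangle\langle u_E|}{2\pi[\ell_K(\kappa)-u_E(R)]}.\tag{A3}$$

Since $\ell_K\to-\infty$, the operator $M(\eta)$ converges in norm to $M(0)\equiv\mathcal M(0)$ as $\eta\downarrow0$.

## Annexe B: Critical field and resonance

We use two standard facts [16]:

- The number of eigenvalues of $H$ below $-\eta$ equals the number of eigenvalues of $M(\eta)$ above 1 (Birman–Schwinger).
- A compact self-adjoint operator with strictly positive kernel has a simple largest eigenvalue with a positive eigenfunction (Perron–Frobenius).

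The second fact applies to $M(\eta)$ on the set $\{D>0\}$ for all $\eta\ge0$, because the resolvent kernels of $h_t$ are positive and increase as $\eta$ decreases.

**Proof of Result 1.** By the spectral theorem,

$$\langle\xi,M(\eta)\xi\rangle=\int F(x+\eta)\,d\mu_\phi(x),$$

where $\mu_\phi$ is the spectral measure of $h_t$ in $\phi=D^{1/2}\xi$. For $\eta=0$ this holds by monotone convergence. By Eq. (6) and the min-max principle, the eigenvalues of $M$ decrease strictly with $\eta$. They also decrease strictly with $\Delta$, both at fixed $\omega$ and at fixed $\theta$.

A bound state thus exists exactly when $\lambda>1$, and $\eta$ decreases strictly with $\Delta$. Equation (6) gives

$$\frac1{x+\Delta}<F(x)\le\frac1\Delta+\frac{\omega^2}{2\Delta^2x}.$$

The biexciton equation implies $\|D^{1/2}(h_t+\epsilon)^{-1}D^{1/2}\|=1$. The left inequality therefore yields $\lambda>1$ for $\Delta\le\epsilon$. The right inequality yields

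$$\lambda\le\frac{\|D\|_\infty}{\Delta}+\frac{\omega^2\lambda_*}{2\Delta^2}.$$

This proves that $B_c$ is finite and gives Eq. (11).

At $B=0$ one has $F=1/(2x)+1/[2(x+2\omega)]$, so $\lambda$ decreases strictly to $\lambda_*/2$ as $\omega\to\infty$. It crosses 1 exactly when $\lambda_*<2$. This condition is equivalent to $G_0^{-1}-D/2>0$, which says that $(V_t+V_s)/2$ is repulsive. ∎

**Proof of Result 2.** There is never a second bound state, so the second eigenvalue of $\mathcal M(0)$ is at most 1 for all parameters. It decreases strictly at fixed $\theta$, so it is in fact below 1. Hence $1-\mathcal M(0)$ is invertible except at $\Delta_c$.

At $\Delta_c$ the eigenvalue $\lambda$ is simple. For $\|\xi_c\|=1$,

$$\partial_\Delta\lambda=\langle\phi_c,\partial_\Delta F(h_t)\phi_c\rangle<0.$$

Separating this eigenvalue in Eq. (8) gives Eq. (12). The residue is nonzero because $u_0$ and $\xi_c$ are positive.

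It follows that $1/L$ is analytic in $(\Delta,E)$ near $(\Delta_c,0)$, with $\partial_\Delta(1/L)=1/W$ at that point. By the implicit function theorem, each of the equations $1/L=1/\ell_{K,Y}(p)$ has exactly one root near $\Delta_c$ for small $p$.

Outside any neighbourhood of $\Delta_c$, $L(k^2)$ is bounded uniformly in $\Delta\ge\omega$ for small $k$. Here we use $\|\mathcal M\|\to0$ as $\Delta\to\infty$. Since $\ell_Y\to-\infty$, there are no other roots.

At either root, $1/L(0)=1/\ell+O(p^2)$. Equations (10) and (A2) then give $\ln pa=O(p^2\ln^2p)$, which yields Eqs. (13) and (14). The same local argument applies along $B=0$, where $dF/d\Delta=-(x+2\Delta)^{-2}$. ∎

**The halo limit.** Let $\Delta\uparrow\Delta_c$ with $\|\xi\|=1$. Then $\psi_1$ and $\psi_2$ converge in $L^2$. By Eq. (A3), $\psi_0$ converges on the disc, and

$$\psi_0(R)\to\frac{\nu_0\langle u_0,\phi_c\rangle}{2\pi}>0.$$

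Outside the disc, $\psi_0=\psi_0(R)K_0(\kappa r)/K_0(\kappa R)$, so $\|\psi_0\|\to\infty$. After normalizing $\Psi$,

$$\|\psi_0\|\to1,\qquad \|\psi_{1,2}\|\to0,\qquad \|\nabla\Psi\|\to0,\qquad \eta I_0^2\to4\pi,\tag{B1}$$

and $\Psi\to0$ in $L^2$ on bounded sets. The gradient limit follows from $\langle H\rangle=-\eta$. The last limit uses $\int K_0(\kappa r)\,d^2r=2\pi/\kappa^2$ and $\int K_0^2(\kappa r)\,d^2r=\pi/\kappa^2$.

## Annexe C: Entanglement of the molecular polarization

Take $\Psi$ real, so that $\rho_{nm}=\langle\psi_n,\psi_m\rangle$ is real. On the symmetric spin states,

$$Y\equiv\sigma_y\otimes\sigma_y=|1\rangle\langle1|-|0\rangle\langle2|-|2\rangle\langle0|.$$

Wootters' formula [17] states that $\mathcal C=\max(0,\,2\max_i l_i-\sum_i l_i)$. For real $\rho$, the $l_i$ are the moduli of the eigenvalues of $\rho Y$. The nonzero eigenvalues coincide with those of

$$\tau=|\psi_1\rangle\langle\psi_1|-|\psi_0\rangle\langle\psi_2|-|\psi_2\rangle\langle\psi_0|.$$

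The signature of $Y$ allows us to label them $\mu_1\ge\mu_2\ge0\ge\mu_3$. Their sum is $q=\rho_{11}-2\rho_{02}$.

Put $x=h_t+\eta$ and $y=\omega^2/[x(x+2\Delta)]$. Equation (4) gives

$$\rho_{02}=-\frac{\sin^2\theta}{2}\Big\langle\phi,\frac1{x(x+2\Delta)}\phi\Big\rangle<0,\qquad q=\Big\langle\phi,\frac{1+y}{(x+\Delta)^2}\phi\Big\rangle.\tag{C1}$$

Thus $q>\rho_{11}\ge0$, and Wootters' formula becomes $\mathcal C=\max(0,\,q-2\mu_2)$. If $\psi_1=0$, as at $B=0$, then $\mu_2=0$ and $\mathcal C=q$. If $\psi_2$ is dropped, $\tau$ has rank one and $\mathcal C=\rho_{11}$, which is the form found in Ref. [3].

**The bounds.** On functions orthogonal to $\psi_2$, the quadratic form of $\tau$ is that of $|\psi_1\rangle\langle\psi_1|$. The min-max principle gives

$$\mu_2\le\rho_{11}\sin^2\vartheta,$$

where $\vartheta$ is the angle between $\psi_1$ and $\psi_2$.

By Eq. (4), $\psi_2\propto\varrho\psi_1$ with $\varrho=(x+\Delta)/(x+2\Delta)$, and $\frac12\le\varrho\le1$. Averaging $(\varrho-\frac12)(1-\varrho)\ge0$ in the state $\psi_1/\|\psi_1\|$ gives Kantorovich's inequality

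$$\langle\varrho^2\rangle\le\tfrac32\langle\varrho\rangle-\tfrac12\le\tfrac98\langle\varrho\rangle^2.$$

Hence $\sin^2\vartheta\le1/9$, and

$$q-\tfrac29\rho_{11}\le\mathcal C\le q.\tag{C2}$$

Since $\rho_{11}<q$, this proves the first part of Eq. (16).

Now differentiate Eq. (5) and use $\langle\phi,-F'(x)\phi\rangle=\|\Psi\|^2=1$. The result is

$$\mathcal S=\langle\phi,-\partial_\Delta F(x)\phi\rangle=\Big\langle\phi,\frac{1+(1+2\varrho)y}{(x+\Delta)^2}\phi\Big\rangle.$$

Comparison with Eq. (C1) gives $q\le\mathcal S$. Since $1+2\varrho\le3$, Eq. (C2) gives

$$\mathcal C\ge\Big\langle\phi,\frac{7/9+y}{(x+\Delta)^2}\phi\Big\rangle\ge\frac{\mathcal S}{3}.$$

**Optimality.** Take the halo limit with $\|\xi\|=1$. Then $\rho_{00}\to\infty$, while the other entries of $\rho$ converge, by Eq. (A3) and partial fractions. The characteristic equation of $\rho Y$ is

$$\mu^3-q\mu^2-[\rho_{00}\rho_{22}+O(1)]\,\mu+\rho_{00}(\rho_{11}\rho_{22}-\rho_{12}^2)+O(1)=0.$$

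Since $\mu_2$ is bounded, dividing by $\rho_{00}$ shows that $\mu_2\to\rho_{11}\sin^2\vartheta$.

Next let $\omega\to0$. Then $\Delta_c\to\epsilon$, $\psi_1$ becomes proportional to $\varphi$, and $\rho_{02}\to0$. Both $\mathcal C/q$ and $\mathcal C/\rho_{11}$ tend to expression (17). It is strictly below 1 because $h_t$ has no eigenvalues.

Finally, choose $V_s=-1$ on $r<R$. Choose $V_t=U$ on the concentric disc that carries one third of the weight of the ground state $\varphi$, and $V_t=0$ elsewhere.

As $R\to\infty$, $\epsilon\to1$ and $\varphi$ varies only on the scale $R$. Smooth cutoffs at the edges of the two discs split $\varphi$, up to $o(1)$, into approximate eigenfunctions of $h_t$ with eigenvalues $0$ and $U$. Their weights are $2/3$ and $1/3$. As $U\to\infty$, we get $\langle\varrho\rangle\to2/3$ and $\langle\varrho^2\rangle\to1/2$. Expression (17) then tends to $7/9$. ∎

## Annexe D: Three excitons

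Use Jacobi coordinates $\mathbf r_k=\mathbf x_i-\mathbf x_j$ and $\mathbf s_k=\mathbf x_k-(\mathbf x_i+\mathbf x_j)/2$. Then

$$H_3=H_{ij}-\tfrac34\nabla_{s_k}^2+\Delta|e\rangle\langle e|_k+\hat V_{ik}+\hat V_{jk}.$$

By the Hunziker–van Winter–Zhislin theorem [16], the continuum begins at the lowest two-cluster threshold, $-\eta$. It suffices to find a symmetric state on which the form $Q$ of $H_3+\eta$ is negative.

Let $\chi$ be a smooth, compactly supported, radial pair spinor, and define

$$\Phi_0=\sum_k\Psi_{ij}\,g_k,\qquad \Phi_1=2\sum_k\chi_{ij}\,\psi_0(s_k)\,g_k.$$

The function

$$\mathcal J\equiv(H_3+\eta)\Phi_0=\sum_k\hat V_{ij}\,(\Psi_{ik}g_j+\Psi_{jk}g_i)$$

decays exponentially in all directions.

Multiply the $k$th term of $\Phi_0$ by a smooth cutoff $c(s_k/l)$ equal to 1 near the origin, and add $\Phi_1$. As $l\to\infty$, the value of $Q$ tends to

$$\tfrac94\|\nabla c\|^2+\langle\Phi_0,\mathcal J\rangle+2\langle\Phi_1,\mathcal J\rangle+Q[\Phi_1].\tag{D1}$$

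Cross terms containing derivatives of $c$ vanish, because different terms of $\Phi_0$ have an integrable overlap. In 2D, $\|\nabla c\|^2$ can be made arbitrarily small.

By symmetry, $\langle\Phi_0,\mathcal J\rangle=6\langle\Phi_0,\hat V_{12}\Psi_{13}g_2\rangle$. Integrating the Schrödinger equation gives

$$\int\hat V\Psi\,d^2r=-\sum_n(\eta+n\Delta)I_n|n\rangle.\tag{D2}$$

The term $\Psi_{12}g_3$ of $\Phi_0$ therefore contributes exactly

$$\langle\Psi_{12}g_3,\hat V_{12}\Psi_{13}g_2\rangle=-\eta I_0^2-\tfrac12(\eta+\Delta)I_1^2\le-\eta I_0^2\to-4\pi.$$

Now let $B\uparrow B_c$. On the support of $\hat V_{12}$, Eq. (B1) shows that $\Psi_{13}g_2$ and $\Psi_{23}g_1$ both equal $\psi_0(s_3)|ggg\rangle$ up to $o(1)$ in $L^2$. Each of the other two terms thus tends to $\bar V=\int\langle0|\hat V|0\rangle\,d^2r$.

In the terms containing $\Phi_1$, contributions involving two different close pairs are confined to a bounded region. There $\Psi\to0$ in $H^1$, so they vanish. With $v_0=\hat V|0\rangle$ and $H_c$ the pair Hamiltonian at $B_c$, we obtain

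$$\langle\Phi_1,\mathcal J\rangle\to12\langle\chi,v_0\rangle,\qquad Q[\Phi_1]\to12\langle\chi,H_c\chi\rangle.$$

The last three terms of Eq. (D1) therefore have upper limit at most

$$12\left[\bar V+2\langle\chi,v_0\rangle+\langle\chi,H_c\chi\rangle\right]-24\pi.\tag{D3}$$

At $B_c$, the vector $\xi_c$ generates a zero-energy solution $\mathcal U$. Its open component equals 1 for $r>R$, and its closed components decay exponentially. For $\chi=\mathcal U-|0\rangle$ one has $H_c\chi=-v_0$, and the bracket in Eq. (D3) equals

$$\int\langle0|\hat V\mathcal U\rangle\,d^2r=\int\nabla^2\mathcal U_0\,d^2r=0.$$

Approximating this $\chi$ in $H^1$ by a smooth compactly supported spinor makes Eq. (D3) negative. ∎

## Annexe E: Polariton interactions

Let $P$ project on the two-exciton block of $H_L$, which equals $H$. The block containing photons, $H_P(k)$, is interaction-free and satisfies $H_P(k)\ge k^2/2m_C-C$. Here and below, $C$ denotes constants independent of $m_C$.

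Eliminating that block gives $P(H_L-z)^{-1}P=(H-z-\Sigma)^{-1}$, with

$$\|\Sigma(k)\|\le C\,\|(H_P(k)-z)^{-1}\|\le\frac{Cm_C}{m_C+k^2}.$$

Put $w=P(H_L-z)^{-1}v$ and $w_0=(H-\bar z)^{-1}v$. Both have norm at most $\|v\|/\Gamma$. Hence $v-\hat Vw$ and $v-\hat Vw_0$ are bounded in $L^1$, uniformly in $m_C$.

The free resolvents are bounded by $C/(1+k^2)$. The same bound therefore holds for the Fourier transforms of $w$ and $w_0$. By the resolvent identity, replacing $H_L$ by $H$ in Eq. (18) makes an error of at most

$$|\langle w_0,\Sigma w\rangle|\le C\int\frac{m_C\,d^2k}{(m_C+k^2)(1+k^2)^2}=O\!\left(m_C\ln\frac1{m_C}\right).$$

The spectral decomposition of $H$, together with Result 1, gives Eq. (19) with $\mathcal A=|\langle\Psi,v\rangle|$. Equation (D2) converts this to the stated form.

In an isotropic cavity $\zeta=g$, and $\psi_0>0$ by Eq. (4). The energy

$$2E_L=\delta_C-\sqrt{\delta_C^2+\Omega_R^2}$$

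increases strictly from $-\infty$ to $0$ with $\delta_C$. Setting it equal to $-\eta$ gives Eq. (20).

For $m_C\le1$ one has $h_L(\mathbf p)\ge E_L+p^2/2$. Therefore $H_L-2E_L\ge-\nabla^2+\hat VP$, and the right side has exactly one negative eigenvalue on bosonic states. So there is at most one bound state.

The exciton molecule $\Psi$ has mean energy $-\eta$ in $H_L$. It is not an eigenstate, because $\Omega_R\ne0$. The spectrum of $H_L$ thus extends strictly below $-\eta$, which proves binding when $-\eta\le2E_L$. ∎
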